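\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\def\supp{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Two-term Weyl asymptotics in nonlocal spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete spectrum of the convolution-type operators
$$
\cL_\ve u=-\frac1{\ve^d}\int_\Omega J\Bigl(\frac{x-y}{\ve}\Bigr)u(y)\,dy+a(x)u(x)
$$
in a smooth bounded domain $\Omega\subset\R^d$, $d\ge2$, as $\ve\to0$. The kernel $J$ is even, bounded, rapidly decaying and of bounded variation; it need not be radial or positive. We prove that the number of eigenvalues below a regular level $E$ is $(2\pi\ve)^{-d}V(E)+O(\ve^{1-d})$, where $V$ is the phase volume. If the periodic trajectories of the associated billiard have measure zero, this number equals
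$$
(2\pi\ve)^{-d}V(E)+(2\pi\ve)^{1-d}B(E)+o(\ve^{1-d})
$$
with an explicit boundary coefficient $B(E)$. This is the counterpart, for truncated Wiener--Hopf operators with a potential, of the Ivrii--Melrose theorem on Weyl's conjecture. It determines the eigenvalues with indices of order $\ve^{-d}$ up to $o(\ve)$. The billiard is allowed to branch at reflections.
\end{abstract}

\section{Introduction}

The subject of this paper is the discrete spectrum of the nonlocal operator
\begin{equation}\label{op}
\cL_\ve u=-\frac1{\ve^d}\int_\Omega J\Bigl(\frac{x-y}{\ve}\Bigr)u(y)\,dy+a(x)u(x)
\end{equation}
when the range $\ve$ of the kernel is small. One obtains \eqref{op} by linearizing, at the zero state, a model of a population that disperses by jumps and has a hostile exterior \cite{HMMV}. The negative eigenvalues then correspond to the unstable modes. For constant $a$, \eqref{op} is a truncated Wiener--Hopf operator, the basic object of multidimensional Szeg\H{o} theory.

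The lowest eigenvalues have been studied in detail. The limit of the principal eigenvalue was found in \cite{BCV}, and for locally periodic media in \cite{PR}. V.~Rybalko and A.~Rybalko \cite{RR} computed any fixed number of eigenvalues up to $o(\ve)$ when $a$ has a nondegenerate minimum. For a minimum on $\partial\Omega$ their formula involves the solution of a nonlocal equation on the half-line. However, below any fixed level inside the discrete spectrum there are about $\ve^{-d}$ eigenvalues. To find them with the same accuracy one needs the second term in the asymptotics of the counting function.

For the Laplacian the existence of such a term is Weyl's conjecture. Seeley \cite{See} obtained the sharp remainder estimate. Ivrii \cite{Iv80} and, for concave boundaries, Melrose \cite{Mel} obtained the second term under the assumption that periodic billiard trajectories have measure zero; this assumption goes back to \cite{DG}. Differential operators of higher order are treated in \cite{SV}, and fractional Laplacians in \cite{FG} (sums of eigenvalues) and \cite{Iv17}. For operators of the form \eqref{op}, Widom \cite{W60,W82,W85} expanded $\tr f(\cL_\ve)$ for smooth $f$, and Sobolev \cite{Sob} extended the two-term formula, for translation invariant symbols, to H\"older continuous $f$ with isolated singularities. These results do not apply to the step function, which is sensitive to the long time behavior of the billiard. Individual eigenvalues in the bulk are known for Toeplitz matrices with unimodal symbols \cite{DIK}. For $d\ge2$ we know of no earlier proof of either the sharp remainder estimate or the second term for the counting function of \eqref{op}.

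We prove both. The second term is explicit and, in contrast to the case of the Laplacian, depends on the whole symbol rather than on the energy surface alone. No convexity of the energy surface is assumed, so a trajectory may split into several at the boundary. For such branching billiards the theory in \cite{SV} requires, besides non-periodicity, a non-blocking condition on trajectories with infinitely many reflections. We do not need it.

The proof does not construct reflected waves. Following an idea of Seeley \cite{See}, we use the fact that a wave packet moves away from the boundary in one of the two directions of time. This reduces the boundary contribution to a layer of width $O(\ve)$, where a blow-up leads to Wiener--Hopf operators on the half-line. Long times are handled by semiclassical measures, in the spirit of \cite{GL,ZZ}. The law of reflection comes from the invariance of the exterior condition under diffeomorphisms of $\Omega$, and the superposition principle turns it into a statement about trajectories.

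Section \ref{S2} contains the main results, Theorems \ref{T1} and \ref{T2}. Section \ref{S3} treats the part of the domain outside the boundary layer. The layer is analyzed in Section \ref{S4}, which ends with the proof of Theorem \ref{T1}. Theorem \ref{T2} and its corollary for radial kernels are proved in Section \ref{S5}.

\section{Problem setup and main results}\label{S2}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary and inner unit normal $n$. We assume that $a$ and $J$ are real and
\begin{gather}
a\in C^\infty(\overline\Omega),\qquad J\in L^\infty(\R^d)\cap BV(\R^d),\qquad J(-z)=J(z),\label{A1}\\
\int_{\R^d}|z|^N|J|\,dz+\int_{\R^d}|z|^N|DJ|<\infty\qquad\forall N\ge0.\label{A2}
\end{gather}
Compactly supported $C^1$ kernels, the Gaussian, $e^{-|z|}$ and the indicator of a ball all qualify. The Fourier transform $\hat J(\xi)=\int J(z)e^{-i\xi\cdot z}dz$ is real, has bounded derivatives of all orders and vanishes at infinity. Since $\|J(\cdot+y)-J\|_{L^2}^2\le C|y|$, we also have $\int|\xi|^{1/2}|\hat J|^2d\xi<\infty$. The symbol of \eqref{op} is
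$$
h(x,\xi)=a(x)-\hat J(\xi).
$$
The operator $\cL_\ve$ is selfadjoint in $L^2(\Omega)$, and its spectrum below $\min a$ consists of eigenvalues $\lambda^{(1)}_\ve\le\lambda^{(2)}_\ve\le\dots$. For $\lambda<\min a$ set
$$
N_\ve(\lambda)=\#\{k:\lambda^{(k)}_\ve\le\lambda\},\qquad
V(\lambda)=\bigl|\{(x,\xi)\in\Omega\times\R^d: h\le\lambda\}\bigr|.
$$

We call $E<\min a$ \emph{regular} if it is a regular value both of $h$ on $\Omega\times\R^d$ and of the restriction of $h$ to $\partial\Omega\times\R^d$. By Sard's theorem such $E$ form an open set of full measure in $(-\infty,\min a)$. For regular $E$ the energy surface $\Sigma=\{x\in\overline\Omega,\ h=E\}$ is a compact manifold with boundary. We denote its part over $\Omega$ by $\Sigma^\circ$ and its Liouville measure $dx\,d\xi/dh$ by $\ell$, so that $V'(E)=\ell(\Sigma)$.

The boundary coefficient is defined as follows. Put $h^t(x,\xi)=h(x,\xi+tn(x))$ and
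\begin{equation}\label{B}
B(\lambda)=\frac1{4\pi^2}\int_\R I(t,\lambda)\frac{dt}{t^2},\qquad
I(t,\lambda)=\int_{\partial\Omega}\int_{\{\xi:\,h<\lambda<h^t\}}\log\frac{\lambda-h}{h^t-\lambda}\,d\xi\,dS(x).
\end{equation}
By Lemma \ref{LB} below, $B$ is well defined and continuous on the set of regular values. Let
$$
R_\ve(\lambda)=N_\ve(\lambda)-(2\pi\ve)^{-d}V(\lambda)-(2\pi\ve)^{1-d}B(\lambda).
$$
The first result requires no dynamical hypothesis.

\begin{thm}\label{T1}
Assume \eqref{A1}, \eqref{A2}, and let $E$ be regular. Then
\begin{itemize}
\item[(i)] $R_\ve(\lambda)=O(\ve^{1-d})$ uniformly for $\lambda$ in a neighborhood of $E$;
\item[(ii)] if $\delta_\ve\to0$ and $\delta_\ve/\ve\to\infty$, the mean value of $R_\ve$ over $[E-\delta_\ve,E+\delta_\ve]$ is $o(\ve^{1-d})$.
\end{itemize}
\end{thm}

A \emph{billiard trajectory} is a curve in $\Sigma$ made of finitely many arcs of solutions of $\dot x=h_\xi$, $\dot\xi=-h_x$, with $x\in\Omega$ inside each arc. Consecutive arcs meet $\partial\Omega$ transversally at the same point $x$, and their momenta there differ by a multiple of $n(x)$. An arc may have several continuations. A point of $\Sigma^\circ$ is \emph{periodic} if some billiard trajectory of positive duration starts and ends at it.

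Our principal result is

\begin{thm}\label{T2}
Assume \eqref{A1}, \eqref{A2}. Let $E$ be regular, and let the set of periodic points have $\ell$-measure zero. Then for any $\lambda=\lambda(\ve)\to E$
\begin{equation}\label{main}
N_\ve(\lambda)=(2\pi\ve)^{-d}V(\lambda)+(2\pi\ve)^{1-d}B(E)+o(\ve^{1-d}).
\end{equation}
If $\Sigma\ne\emptyset$ and the indices $k=k(\ve)$ satisfy $(2\pi\ve)^dk\to V(E)$, then
\begin{equation}\label{eig}
\lambda^{(k)}_\ve=E_k-2\pi\ve\,\frac{B(E)}{V'(E)}+o(\ve),\qquad\text{where}\quad V(E_k)=(2\pi\ve)^dk.
\end{equation}
\end{thm}

\begin{cor}\label{C}
Let, in addition to \eqref{A1}, \eqref{A2}, $a$ be constant and $\hat J(\xi)=j(|\xi|^2)$.
\begin{itemize}
\item[(i)] If $\Omega$ is a ball, \eqref{main} holds for every regular $E$.
\item[(ii)] Let $E<a$, and let $j-(a-E)$ have exactly one zero $\varrho^2$ on $[0,\infty)$, which is positive and simple. Then \eqref{main} holds whenever the periodic trajectories of the Euclidean billiard in $\Omega$ have measure zero. This is so for convex analytic domains \cite{SV} and for generic smooth domains \cite{PS}. With $\Gamma(u)=(j(\varrho^2)-j(\varrho^2+u))/u$ one has
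\begin{gather*}
B(E)=|\partial\Omega|\int_{\{\xi'\in\R^{d-1},\,|\xi'|<\varrho\}}\Bigl(-\frac14+\frac1\pi\Theta\bigl(\sqrt{\varrho^2-|\xi'|^2}\bigr)\Bigr)d\xi',\\
\Theta(\kappa)=-\frac\kappa\pi\int_0^\infty\log\frac{\Gamma(\zeta^2-\kappa^2)}{\Gamma(0)}\,\frac{d\zeta}{\zeta^2-\kappa^2}.
\end{gather*}
\end{itemize}
\end{cor}

\begin{rem}
The number $-1/4$ gives Weyl's boundary term for the Dirichlet Laplacian, and $\Theta$ is the nonlocal correction. If $J$ is a probability density and $E\downarrow a-1$, then $\Theta(\kappa)/\kappa$ tends to the classical Wiener--Hopf expression for the extrapolation length of the half-line equation \cite{Sie}. This length is the constant $q_0$ of \cite{RR}. Our estimates are not uniform at the bottom of the spectrum, so they complement the theorems of \cite{RR} and do not contain them.
\end{rem}

\section{Counting eigenvalues outside the boundary layer}\label{S3}

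\subsection{Notation and the operator in the whole space}

From now on a regular $E$ is fixed and $\cL=\cL_\ve$. Choose $E_1\in(E,\min a)$. Extend $a$ smoothly to $\R^d$ so that $a>E_1$ everywhere and, outside a ball, $a$ is a constant larger than $E_1+\|J\|_{L^1}$. Let $J_\ve=\ve^{-d}J(\cdot/\ve)$ and $P=a-J_\ve*$, acting in $L^2(\R^d)$. Its spectrum in $(-\infty,E_1]$ is discrete. Functions on $\Omega$ are extended by zero, $\Pi$ is multiplication by $1_\Omega$, and $\Op(q)=q(x,\ve D)$. We use the standard semiclassical calculus in $\R^d$: composition, elliptic parametrices, functional calculus, Egorov's theorem and the WKB parametrix \cite{DS,Zw}.

Set $U(t)=e^{-it\cL/\ve}$ and $U_0(t)=e^{-itP/\ve}$. Since $\cL=\Pi P\Pi$, Duhamel's formula gives
\begin{equation}\label{duh}
\|U(t)g-\Pi U_0(t)g\|\le\frac C\ve\Bigl|\int_0^t\|(1-\Pi)U_0(t')g\|\,dt'\Bigr|,\qquad g\in L^2(\Omega).
\end{equation}
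The orthonormal eigenfunctions $u_k$ of $\cL$, with eigenvalues $\lambda_k\le E_1$, satisfy
\begin{equation}\label{ef}
u_k=(a-\lambda_k)^{-1}J_\ve*u_k\quad\text{in }\Omega .
\end{equation}
Hence, by Bessel's inequality,
\begin{equation}\label{pt}
e(x,\lambda):=\sum_{\lambda_k\le\lambda}|u_k(x)|^2\le C\ve^{-d},\qquad\lambda\le E_1.
\end{equation}
The analogues of \eqref{ef}, \eqref{pt} hold for $P$.

Let $r$ be a smooth function on $\R^d$ with bounded derivatives and $|\nabla r|\le1$, which is positive exactly in $\Omega$ and equals the signed distance near $\partial\Omega$. Choose a small $r_*>0$ and a short closed interval $\Delta$ centered at $E$; we write $m\Delta$ for the concentric interval $m$ times as long. We require that $r$ be the distance on $\{0\le r\le4r_*\}$, and that every point of $4\Delta$ be less than $E_1$ and be a regular value of $h$ on $\Omega\times\R^d$ and on each $\{r=l\}\times\R^d$, $0\le l\le4r_*$. Fix $\psi\in C_c^\infty(-\infty,E_1)$ with $0\le\psi\le1$ and $\psi=1$ on $[\inf a-\|J\|_{L^1},\max2\Delta]$.

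A real function $\theta$ is \emph{admissible} if $\theta'$ belongs to the Schwartz class $\mathcal S$ and $\supp\hat\theta\subset[-\frac12,\frac12]$. Every rapidly decreasing function has an admissible majorant in $\mathcal S$, namely $\sum_jc_j\theta_0(\cdot-j)$ with suitable $c_j$, where $0\le\theta_0\in\mathcal S$ is admissible and $\theta_0\ge1$ on $[-1,1]$. By mollifying the step function and then adding or subtracting such a majorant, we get admissible functions
\begin{equation}\label{maj}
\theta_-\le1_{(-\infty,0]}\le\theta_+,\qquad\theta_+-\theta_-\in\mathcal S .
\end{equation}
Our test functions are
\begin{equation}\label{f}
f(\nu)=\psi(\nu)\,\theta\bigl((\nu-\lambda)/\delta\bigr),\qquad\theta\text{ admissible},\ \lambda\in\Delta,\ 0<\delta\le1.
\end{equation}
Since $\theta$ is bounded and $\hat\psi\in\mathcal S$, they satisfy
\begin{equation}\label{fh}
|\hat f|\le C,\qquad|\hat f(s)|\le C_N|s|^{-N}\ \text{ for }|s|\ge1/\delta .
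\end{equation}

We use two kinds of nonnegative weights $\omega(x)$. An \emph{interior weight} is a fixed function in $C_c^\infty(\Omega)$. A \emph{layer weight of width} $\rho\in[16\ve,r_*]$ is a function of $r$ supported in $\{\rho\le r\le4\rho\}$, with $|\partial^\alpha\omega|\le C_\alpha\rho^{-|\alpha|}$. Constants may depend on $\theta$ and on an interior weight, but not on $\ve,\lambda,\delta,\rho$. Put
$$
Z(\omega,f)=(2\pi\ve)^{-d}\iint\omega(x)f(h(x,\xi))\,dx\,d\xi .
$$

\begin{lem}\label{Lfree}
There is $t_0\in(0,1]$ such that, for $f$ as in \eqref{f} with $\delta\ge\ve/t_0$, the difference $\tr\omega f(P)-Z(\omega,f)$ is $O(\ve^{2-d})$ for an interior weight and $O(\rho\ve^{2-d})$ for a layer weight.

If moreover $\theta\in\mathcal S$, $\delta=\ve/\tau$ with fixed $\tau\le t_0$, $\lambda\to E$, and $Q=\Op(q)$ with $q\in C_c^\infty(\Omega\times\R^d)$, then
\begin{equation}\label{micro}
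\ve^{d-1}\tr Q^*f(P)Q\to\frac1{(2\pi)^d\tau}\int_\R\theta(s)\,ds\int_\Sigma|q|^2d\ell .
\end{equation}
\end{lem}

\begin{proof}
This is the classical short time argument \cite[Chapters 8--10]{DS}; we go through it to check the uniformity in $\rho$. For $F$ in a bounded subset of $C_c^\infty(-\infty,E_1)$, the Weyl symbol of $F(P)$ is $F(h)+O(\ve^2)$ in $\mathcal S(\R^{2d})$. So its kernel satisfies
\begin{equation}\label{fc}
F(P)(x,x)=(2\pi\ve)^{-d}\int F(h)\,d\xi+O(\ve^{2-d}).
\end{equation}
Write $\psi=\psi_0+\psi_1$ with $\psi_0=0$ on $2\Delta$ and $\supp\psi_1\subset3\Delta$. The functions $\psi_0\,\theta((\cdot-\lambda)/\delta)$ form a bounded set, so \eqref{fc} applies to them. Next, for $|t|\le t_0$ the WKB parametrix gives
$$
\bigl(U_0(t)\psi_1(P)\bigr)(x,x)=(2\pi\ve)^{-d}\int e^{-ith_t(x,\xi)/\ve}b(t,x,\xi,\ve)\,d\xi+O(\ve^\infty).
$$
Here $h_t$ is smooth in $(t,x,\xi)$, $h_0=h$, and $b$ is a classical amplitude supported in $h^{-1}(4\Delta)$.

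Integrate this identity in $x$, either against an interior weight or over a surface $\{r=l\}$ with $0\le l\le4r_*$. If $t_0$ is small, in both cases $h_t$ has no critical points on the domain of integration and can be taken as one of the variables. The result is $(2\pi\ve)^{-d}\int e^{-it\nu/\ve}c(t,\nu,\ve)\,d\nu$, with a classical amplitude $c$ that is compactly supported in $\nu$. Put $t=\ve s$ and expand $c(\ve s,\nu,\ve)$ in $\ve$. The terms of order $1$ and $\ve$ are identified by \eqref{fc} at fixed $s$, and we integrate by parts in $\nu$ in the remainder. This gives
$$
\tr\omega\psi_1(P)e^{-isP}=Z\bigl(\omega,\psi_1(\nu)e^{-is\nu}\bigr)+O\bigl(\ve^{2-d}(1+s^2)^{-1}\bigr),\qquad|s|\le t_0/\ve .
$$
For a layer weight, integration in $l$ yields an additional factor $\rho$ in the remainder. Now apply Fourier inversion to $\tilde\psi\,\theta((\cdot-\lambda)/\delta)$, where $\tilde\psi\in C_c^\infty$ equals $1$ on $\supp\psi_1$. This function also satisfies \eqref{fh}, and the first assertion follows.

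With $QQ^*$ in place of $\omega$, the same computation has the remainder $O(\ve^{1-d}(1+s^2)^{-1})$. In this case the Fourier transform of the test function is $O(\ve)$, which gives \eqref{micro}.
\end{proof}

\subsection{Wave packets near the boundary}

For $16\ve\le\rho\le1$ and a small constant $c_0\le t_0$ set
$$
\hbar=\frac\ve\rho,\qquad T_\rho=\min\{c_0\rho^{1/2},\,\rho\hbar^{-1/2}\},\qquad
w=(\ve T_\rho)^{1/2},\qquad\delta_\rho=\frac\ve{T_\rho}.
$$
For small $\ve$ we have $w\le\rho\hbar^{1/4}\le\rho/2$ and $\hbar^{3/2}\le\delta_\rho\le\min\{1,\hbar/c_0\}$. A \emph{packet at} $(y,\xi)$ is a function
$$
g(x)=w^{-d/2}e^{i\xi\cdot(x-y)/\ve}\,G\bigl((x-y)/w\bigr),
$$
where $G$ is supported in the unit ball and belongs to a fixed bounded subset of $C^\infty$. The point of the next lemma is that $T_\rho$ is much longer than the time needed to reach the boundary.

\begin{lem}\label{Lwp}
If $g,g'$ are packets at the same point $(y,\xi)$ and $r(y)\ge\rho/2$, then
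$$
|\langle U(t)g,g'\rangle-\langle U_0(t)g,g'\rangle|\le C_N\hbar^N\qquad\text{for }|t|\le T_\rho,
$$
for every $N$ and uniformly in $\xi\in\R^d$.
\end{lem}

\begin{proof}
Let $(y(t),\xi(t))$ be the Hamiltonian trajectory in $\R^{2d}$ starting at $(y,\xi)$. Up to a phase factor depending only on $t$, write $U_0(t)g$ in the form of a packet at $(y(t),\xi(t))$ with a profile $G_t(Y)$. Substitution gives
$$
iT_\rho\,\partial_tG_t=\delta_\rho^{-1}\bigl(-\hat J_2(\delta_\rho^{1/2}D_Y)+a_2(wY)\bigr)G_t ,
$$
where $\hat J_2$ and $a_2$ are the remainders in the first order Taylor expansions of $\hat J$ at $\xi(t)$ and of $a$ at $y(t)$. Since $\delta_\rho\le1$ and $w^2\le\delta_\rho$, both terms of this Hamiltonian have zero gradient at the origin and uniformly bounded derivatives of each order $\ge2$. Their commutators with $Y^\alpha D^\beta$, $|\alpha|+|\beta|\le m$, are therefore controlled by $\sum_{|\alpha|+|\beta|\le m}\|Y^\alpha D^\beta G_t\|$. By Gronwall's lemma these norms stay bounded for $|t|\le T_\rho$ (cf.\ \cite{CR}).

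The second derivative of $r(y(t))$ is uniformly bounded. For definiteness let its first derivative at $t=0$ be nonnegative. If $c_0$ is small, then $r(y(t))\ge\rho/2-Ct^2\ge\rho/4$ for $0\le t\le T_\rho$. So $\|(1-\Pi)U_0(t)g\|\le C_N(w/\rho)^N$ for these $t$. As $T_\rho/\ve\le\hbar^{-3/2}$, \eqref{duh} proves the lemma for $t\ge0$. For $t\le0$ write $\langle U(t)g,g'\rangle=\langle g,U(-t)g'\rangle$ and apply the same argument to $g'$.
\end{proof}

\begin{prop}\label{Ploc}
For a layer weight of width $\rho$ and $f$ as in \eqref{f} with $\delta=\delta_\rho$,
$$
\tr\omega f(\cL)=Z(\omega,f)+O(\rho\hbar^2\ve^{-d}).
$$
For an interior weight there is $\tau_\omega>0$ such that, for $\delta=\ve/\tau_\omega$, the same formula holds with the remainder $O(\ve^{2-d})$.
\end{prop}

\begin{proof}
Let $\omega$ be a layer weight. By Lemma \ref{Lfree} it suffices to compare $\cL$ with $P$. Let $g_{y,\xi}$ be the packets with a fixed profile of norm one. They resolve the identity, so for $A=\cL$ and for $A=P$
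$$
\tr\omega f(A)=(2\pi\ve)^{-d}\iint\langle f(A)g_{y,\xi},\omega g_{y,\xi}\rangle\,dy\,d\xi .
$$
Only the points $y$ with $\rho/2\le r(y)\le5\rho$ contribute, and they fill a volume $O(\rho)$. The function $\omega g_{y,\xi}$ is again a packet. By Fourier inversion, \eqref{fh} and Lemma \ref{Lwp}, the two integrands differ by $O(\hbar^N)$ for every $N$. This settles the region $|\xi|\le\hbar^{-4}$.

For larger $\xi$ we estimate each operator separately. If $g$ is a packet, \eqref{ef} gives $\langle g,u_k\rangle=\langle v(\lambda_k),u_k\rangle$, where $v(\nu)=J_\ve*((a-\nu)^{-1}g)$. The Sobolev inequality in $\nu$, on a bounded interval containing all $\lambda_k\le E_1$, and Bessel's inequality yield
$$
\sum_{\lambda_k\le E_1}|\langle g,u_k\rangle|^2\le C\int\bigl(\|v\|^2+\|\partial_\nu v\|^2\bigr)d\nu
\le C\int\frac{|\hat J(\xi+\delta_\rho^{1/2}\zeta)|^2}{(1+|\zeta|)^{d+1}}\,d\zeta .
$$
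The last step uses that $(a-\nu)^{-1}g$ and $(a-\nu)^{-2}g$ are packets. The integral of the right-hand side over $|\xi|>R$ is $O(R^{-1/2})$, and the same bound holds for $P$. With $R=\hbar^{-4}$ we obtain the remainder $O(\rho\hbar^2\ve^{-d})$.

For an interior weight, fix $\rho$ with $\supp\omega\subset\{r\ge\rho\}$ and repeat the argument with $\tau_\omega=c_0\rho^{1/2}$.
\end{proof}

\subsection{Summation over dyadic layers}

Define the normalized local remainder
$$
D(\omega,\lambda)=\ve^{d-1}\Bigl(\int_\Omega\omega(x)e(x,\lambda)\,dx-Z\bigl(\omega,1_{(-\infty,\lambda]}\bigr)\Bigr),\qquad\lambda\in\Delta .
$$
Let $f_\pm$ be given by \eqref{f} with $\theta=\theta_\pm$. Then $f_-\le1_{(-\infty,\lambda]}\le f_+$ on the spectrum of $\cL$ and on the range of $h$. By the choice of $\Delta$, the quantity $Z(\omega,f_+-f_-)$ is $O(\rho\delta\ve^{-d})$ for a layer weight and $O(\delta\ve^{-d})$ for an interior weight. So Proposition \ref{Ploc} gives
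\begin{equation}\label{Dint}
|D(\omega,\lambda)|\le C\quad\text{for an interior weight},
\end{equation}
while for a layer weight
$$
|D(\omega,\lambda)|\le C\bigl(\rho/T_\rho+\hbar\bigr)\le C\bigl(\rho^{1/2}+(\ve/\rho)^{1/2}\bigr).
$$

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $\sqrt{1-\chi}$ smooth. Let $\chi_\rho=\chi(r/\rho)$ on $\Omega$. If $M\ge16$ and $2M\ve\le r_0\le r_*/2$, then $\chi_{r_0}-\chi_{M\ve}$ is the sum of the layer weights $\chi_{r_0}(\chi_{2\rho}-\chi_\rho)$ over $\rho=2^jM\ve\le2r_0$, $j\ge0$. Summing two geometric series, we arrive at
\begin{equation}\label{Dmid}
|D(\chi_{r_0},\lambda)-D(\chi_{M\ve},\lambda)|\le C\bigl(r_0^{1/2}+M^{-1/2}\bigr),
\end{equation}
with $C$ independent of $r_0$ and $M$.

\section{Analysis of the boundary layer}\label{S4}

\subsection{Wiener--Hopf operators on the half-line}

For a bounded function $\sigma$ on $\R$ let $W(\sigma)$ be the compression of $\sigma(D)$ to $L^2(\R_+)$. We need two known facts about real symbols $\sigma$.

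First, if $\sigma>\lambda$ near infinity, then $\lambda$ is not an eigenvalue of $W(\sigma)$ (Rosenblum \cite{Ros}). Indeed, an eigenfunction $u$ satisfies $\langle(\sigma(D)-\lambda)u,u(\cdot-l)\rangle=0$ for all $l\ge0$. Thus the Fourier transform of the real function $(\sigma-\lambda)|\hat u|^2$ vanishes on a half-line, hence everywhere. The Hardy class function $\hat u$ then vanishes near infinity, so $u=0$.

The second fact is Widom's trace formula \cite{W82}. Suppose that
$$
[\sigma]^2:=\iint\frac{|\sigma(\zeta_1)-\sigma(\zeta_2)|^2}{|\zeta_1-\zeta_2|^2}\,d\zeta_1d\zeta_2<\infty
$$
and $F\in C_c^\infty(\R)$. Then $F(W(\sigma))-W(F\circ\sigma)$ is of trace class and
\begin{equation}\label{Wid}
\tr\bigl(F(W(\sigma))-W(F\circ\sigma)\bigr)=\frac1{8\pi^2}\iint\frac{\mathcal U(\sigma(\zeta_1),\sigma(\zeta_2);F)}{|\zeta_1-\zeta_2|^2}\,d\zeta_1d\zeta_2,
\end{equation}
where
$$
\mathcal U(s_1,s_2;F)=\int_0^1\frac{F((1-\alpha)s_1+\alpha s_2)-(1-\alpha)F(s_1)-\alpha F(s_2)}{\alpha(1-\alpha)}\,d\alpha .
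$$
The trace norm is at most $C_F[\sigma]^2$. To see this, note that $W(\sigma e^{is\sigma})-W(\sigma)W(e^{is\sigma})$ is a product of two Hankel operators whose Hilbert--Schmidt norms are at most $C[\sigma]$ and $C|s|[\sigma]$. Duhamel's formula then bounds the trace norm of $e^{isW(\sigma)}-W(e^{is\sigma})$ by $Cs^2[\sigma]^2$.

For $s_1<s_2$, direct integration gives
\begin{equation}\label{Ustep}
\mathcal U\bigl(s_1,s_2;1_{(-\infty,\lambda]}\bigr)=1_{\{s_1<\lambda<s_2\}}\log\frac{\lambda-s_1}{s_2-\lambda},\qquad\lambda\ne s_1,s_2,
\end{equation}
which is the integrand in \eqref{B}.

\begin{lem}\label{LB}
For $\lambda\in\Delta$ we have $|I(t,\lambda)|\le C\min\{t^2,1\}$, and $I(t,\lambda)$ is continuous in $\lambda$. Hence $B$ is continuous on $\Delta$.
\end{lem}

\begin{proof}
The functions $h$ and $h^t$ have the same distribution with respect to $dS\,d\xi$, and its density is bounded on $2\Delta$. So the logarithms in \eqref{B} are uniformly integrable on the bounded set $\{h<\lambda\}$. This gives boundedness and continuity.

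For small $t$ put $h^{t,\alpha}=(1-\alpha)h+\alpha h^t$. The set $\{h<\lambda<h^t\}$ is foliated by the surfaces $\{h^{t,\alpha}=\lambda,\ h^t>h\}$, $0<\alpha<1$, and the coarea formula gives
$$
I(t,\lambda)=\int_0^1\log\frac\alpha{1-\alpha}\Bigl(\int_{\{h^{t,\alpha}=\lambda\}}(h^t-h)_+\frac{dS\,d\xi}{dh^{t,\alpha}}\Bigr)d\alpha .
$$
Since $h^{t,\alpha}=h+O(t)$ in $C^2$, the inner integral equals $\int_{\{h=\lambda\}}(t\,n\cdot h_\xi)_+\,dS\,d\xi/dh+O(t^2)$, uniformly in $\alpha$. The main term does not depend on $\alpha$, and $\int_0^1\log\frac\alpha{1-\alpha}\,d\alpha=0$.
\end{proof}

\subsection{Blow-up at the boundary}

\begin{prop}\label{Pbl}
For fixed $M\ge16$ the functions $D(\chi_{M\ve},\cdot)$ converge uniformly on $\Delta$, as $\ve\to0$, to a function $(2\pi)^{1-d}B_M$. Moreover, $|B_M-B|\le CM^{-1/2}$ on $\Delta$.
\end{prop}

\begin{proof}
{\it Step 1.} By \eqref{ef},
$$
e(x,\lambda)=\bigl\langle F_{x,\lambda}(\cL)\,\Pi J_\ve(x-\cdot),\,\Pi J_\ve(x-\cdot)\bigr\rangle,\qquad
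F_{x,\lambda}(\nu)=\frac{1_{(-\infty,\lambda]}(\nu)}{(a(x)-\nu)^2}.
$$
Take $x=x_0+\ve l\,n(x_0)$ with $x_0\in\partial\Omega$, $l>0$, and dilate by $1/\ve$ around $x_0$. Extend the rescaled operators by the constant $a(x_0)$ outside their domains. They converge strongly to the compression $\cL^{x_0}$ of $a(x_0)-J*$ to the tangent half-space, extended in the same way. The normalized rescaled vectors $\Pi J_\ve(x-\cdot)$ converge in $L^2$.

The Fourier transform in the tangential variables represents $\cL^{x_0}$ as the direct integral of the operators $W(\sigma)$ with
$$
\sigma(\zeta)=\sigma_{x_0,\xi'}(\zeta)=h(x_0,\xi'+\zeta n(x_0)),\qquad\xi'\perp n(x_0).
$$
None of them has an eigenvalue in $\Delta$, so neither has $\cL^{x_0}$. Therefore $\ve^de(x,\lambda)$ converges for every $\lambda\in\Delta$, and the limit is continuous in $\lambda$. By the same formula written for $\cL^{x_0}$, the limit is the diagonal value at depth $l$ of the kernel of $1_{(-\infty,\lambda]}(\cL^{x_0})$.

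We integrate over the layer, using \eqref{pt} and dominated convergence, and pass to the limit in $Z$ directly. This shows that $D(\chi_{M\ve},\lambda)\to(2\pi)^{1-d}B_M(\lambda)$, where
$$
B_M(\lambda)=\int_{\partial\Omega}\int\tr\Bigl(m\bigl[1_{(-\infty,\lambda]}(W(\sigma))-W(1_{\{\sigma\le\lambda\}})\bigr]m\Bigr)d\xi'\,dS(x_0)
$$
and $m$ is multiplication by $\chi(l/M)^{1/2}$. Both terms of $D$ are monotone in $\lambda$ and have continuous limits, so the convergence is uniform.

{\it Step 2.} Apply \eqref{Dmid} with $r_0=M'\ve$, $M'\ge2M$, and let $\ve\to0$. We get $|B_{M'}-B_M|\le CM^{-1/2}$. So $B_M$ converges uniformly, at this rate, to a continuous function $B_\infty$.

{\it Step 3.} It remains to show that $B_\infty=B$. Let $\beta$ be a smooth function supported inside $\Delta$. Choose $F\in C_c^\infty(\R)$ with $F(\nu)=\int_\nu^\infty\beta(\lambda)\,d\lambda$ for $\nu\ge\inf a-\|J\|_{L^1}$. Then
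$$
\int\beta B_M\,d\lambda=\int_{\partial\Omega}\int\tr\bigl(m[F(W(\sigma))-W(F\circ\sigma)]m\bigr)\,d\xi'\,dS .
$$
The integrand vanishes for large $|\xi'|$. The inverse Fourier transform of $\sigma-a(x_0)$ at a point $l$ is bounded by $\int_{\{|z\cdot n|\ge|l|\}}|DJ|$. So by \eqref{A2} the seminorms $[\sigma]$ are uniformly bounded, and so are the trace norms above. We may therefore let $M\to\infty$ and apply \eqref{Wid}:
$$
\int\beta B_\infty\,d\lambda=\frac1{8\pi^2}\int_\R\frac{dt}{t^2}\int_{\partial\Omega}\int_{\R^d}\mathcal U(h,h^t;F)\,d\xi\,dS .
$$
By \eqref{Ustep}, the symmetry of $\mathcal U$ in $s_1,s_2$ and the shift $\xi\mapsto\xi+tn$, the integral over $\partial\Omega\times\R^d$ equals $\int\beta(\lambda)\bigl(I(t,\lambda)+I(-t,\lambda)\bigr)d\lambda$. By Lemma \ref{LB} the right-hand side is thus $\int\beta B\,d\lambda$. Since $B_\infty$ and $B$ are continuous, they coincide.
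\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Combining \eqref{Dmid} with Proposition \ref{Pbl} and letting $M\to\infty$, we obtain
\begin{equation}\label{Dbd}
\limsup_{\ve\to0}\,\sup_{\lambda\in\Delta}\bigl|D(\chi_{r_0},\lambda)-(2\pi)^{1-d}B(\lambda)\bigr|\le Cr_0^{1/2}.
\end{equation}
Put $\omega=1-\chi_{r_0}$, which is an interior weight. Since
\begin{equation}\label{split}
\ve^{d-1}R_\ve(\lambda)=D(\omega,\lambda)+\bigl(D(\chi_{r_0},\lambda)-(2\pi)^{1-d}B(\lambda)\bigr),
\end{equation}
assertion (i) follows from \eqref{Dint}.

We record two consequences. Let $K_\lambda=\psi(\cL)\bigl(1+\ve^{-2}(\cL-\lambda)^2\bigr)^{-1}$. Uniformly in $\lambda\in\frac12\Delta$,
\begin{equation}\label{win}
\ve^{d-1}\tr K_\lambda\le C,\qquad\limsup_{\ve\to0}\ve^{d-1}\tr\chi_{r_0}K_\lambda\le Cr_0^{1/2}.
\end{equation}
To see this, cut $\Delta$ into intervals of length $\ve$. On each of them apply (i), or \eqref{Dbd} together with the uniform continuity of $B$. The eigenvalues outside $\Delta$ contribute $O(\ve^{2-d})$ to the traces.

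Now fix $T\ge1$. Cutting off the Fourier transform near the origin, write
$$
\theta_\pm(Ts)=\tilde\theta_\pm(\tau_\omega s)+\phi_\pm(s),
$$
where $\tilde\theta_\pm$ are admissible and $\hat\phi_\pm\in C_c^\infty(\R\setminus\{0\})$. Proposition \ref{Ploc} applies to $\tilde\theta_\pm$. Since $\int\phi_\pm=0$, we have $Z(\omega,\psi\,\phi_\pm((\cdot-\lambda)/\ve))=O(\ve^{2-d})$. Therefore \eqref{maj} gives, uniformly in $\lambda\in\frac12\Delta$,
\begin{equation}\label{sand}
S(\phi_-,\lambda)-\frac CT-o(1)\le D(\omega,\lambda)\le S(\phi_+,\lambda)+\frac CT+o(1).
\end{equation}
Here $C$ does not depend on $T$, and
$$
S(\phi,\lambda)=\ve^{d-1}\tr\omega\,\psi(\cL)\,\phi\bigl((\cL-\lambda)/\ve\bigr).
$$
The functions $\phi_\pm$ have primitives in $\mathcal S$. So by \eqref{win} the mean value of $S(\phi_\pm,\cdot)$ over $[E-\delta_\ve,E+\delta_\ve]$ is $O(\ve/\delta_\ve)$. Average \eqref{split} and let successively $\ve\to0$, $T\to\infty$ and $r_0\to0$. This proves (ii).\qed

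\section{Long time behavior and the second term}\label{S5}

In this section $\lambda=\lambda(\ve)\to E$ and $\omega=1-\chi_{r_0}$. In view of \eqref{sand}, the main task is to prove

\begin{prop}\label{Plong}
If the periodic points have measure zero and $\hat\phi\in C_c^\infty(\R\setminus\{0\})$, then $S(\phi,\lambda)\to0$.
\end{prop}

Let $\varphi_s$ be the Hamiltonian flow of $h$ in $\R^{2d}$. Fix an admissible $\phi_*\in\mathcal S$ with $\phi_*(0)=1$. Let $\tau\in(0,1]$ be so small that $\varphi_s$ maps $\{r\ge r_0\}$ into $\{r\ge r_0/2\}$ for $|s|\le4\tau$, and that $|t|>2\tau$ on $\supp\hat\phi$. Put
$$
\Phi=\psi(\cL)\,\phi_*\bigl(\tau(\cL-\lambda)/\ve\bigr),\qquad v_\ve=\ve^{(d-1)/2}\Phi .
$$
By \eqref{win}, replacing $\phi(s)$ with $\phi(s)\phi_*(\tau s)^2$ changes $S(\phi,\lambda)$ by a quantity that tends to zero with $\tau$, uniformly in $\ve$. Replacing $\psi$ with $\psi^2$ changes it by $O(\ve^\infty)$. By Fourier inversion and dominated convergence it is therefore enough to show that
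\begin{equation}\label{goal}
\ve^{d-1}\tr\bigl(\omega\,U(t_*)\Phi^2\bigr)\to0\qquad\text{for each }t_*>2\tau .
\end{equation}
Negative times follow by complex conjugation.

\subsection{Semiclassical measures}

Below, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ are the Hilbert--Schmidt norm and inner product. Any family of operators $u_\ve$ bounded in this norm has, along a subsequence, a semiclassical measure. This is a nonnegative measure $\mu$ such that $\langle\Op(b)u_\ve,u_\ve\rangle_2\to\int b\,d\mu$ for all $b\in C_c^\infty(\R^{2d})$; the usual proof \cite[Chapter 5]{Zw} applies unchanged. By \eqref{win} the family $v_\ve$ is bounded. Let $\mu$ be a semiclassical measure of it, and write $\dot r=h_\xi\cdot\nabla r$.

\begin{lem}\label{Lmu}
(i) For each $\eta>0$ there is $b\in C_c^\infty(\Omega\times\R^d)$, $0\le b\le1$, with
$$
\limsup_{\ve\to0}\|(1-\Op(b))v_\ve\|_2\le\eta .
$$
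(ii) The measure $\mu$ is carried by $\Sigma^\circ$, and $\mu\le C(|\dot r|+r^{1/2})^{-1}\ell$.
\end{lem}

\begin{proof}
The function $(P-\lambda_k)u_k$ vanishes in $\Omega$. By the elliptic parametrix, $\Op(b)u_k=O(\ve^\infty)$ if the $x$-support of $b$ is compact in $\Omega$ and $|h-\lambda_k|\ge c>0$ on $\supp b$. There are $O(\ve^{-d})$ eigenfunctions, and those with $\lambda_k$ away from $E$ enter $\Phi$ with weights $O(\ve^\infty)$. Hence
\begin{equation}\label{ell}
\|\Op(b)v_\ve\|_2=O(\ve^\infty)\quad\text{if $b$ vanishes near $\Sigma$ and has compact $x$-support in $\Omega$}.
\end{equation}
Here $b$ is any symbol with bounded derivatives. Together with the second estimate in \eqref{win}, in which $r_0$ is arbitrary, this proves (i) and shows that $\mu$ is carried by $\Sigma^\circ$.

Let $z\in\Sigma^\circ$ and $\tau'=c\,(|\dot r|+r^{1/2})(z)$, with $c$ so small that $\tau'\le t_0$. In one direction of time we have $r(\varphi_tz)\ge r(z)+|\dot r(z)||t|-Ct^2$, and for small $c$ this is positive when $|t|\le\tau'$. Let $Q=\Op(q)$ with $q$ supported close to $z$. By Egorov's theorem and \eqref{duh},
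$$
\tr Q^*U(t)Q=\tr Q^*U_0(t)Q+O(\ve^\infty)
$$
for these $t$. Complex conjugation extends this to all $|t|\le\tau'$.

Let $\theta\in\mathcal S$ be an admissible majorant of $s\mapsto\sup_{|s'|\ge|s|}\phi_*(\tau s')^2$; it does not depend on $z$. Define $f$ by \eqref{f} with $\delta=\ve/\tau'$, so that $\Phi^2\le f(\cL)$. By \eqref{fh} and \eqref{micro},
$$
\int|q|^2d\mu=\lim\ve^{d-1}\tr Q^*\Phi^2Q\le\lim\ve^{d-1}\tr Q^*f(P)Q\le\frac C{\tau'}\int|q|^2d\ell .
$$
This proves (ii).
\end{proof}

\subsection{Transport along billiard trajectories}

Define
$$
\iota(x,\xi)=(x,\Xi(x)\xi),\qquad\Xi=(1+r)\,\mathrm{Id}-\nabla r\otimes\nabla r .
$$
The matrix $\Xi$ is invertible in $\Omega$, and on $\partial\Omega$ it is the tangential projection. Thus $\iota$ is an embedding over $\Omega$, while over $\partial\Omega$ it identifies exactly those momenta that differ by a normal vector. This is the usual compressed phase space of boundary value problems. Write $\{h,q\}=h_\xi\cdot q_x-h_x\cdot q_\xi$.

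Let $\mathcal C$ be the set of curves $\gamma:[0,t_*]\to\iota(\Sigma)$ with Lipschitz constant at most $\max_\Sigma|\{h,\iota\}|$ which, while $x\in\Omega$, are images of trajectories of $\varphi$. This set is compact in the uniform topology.

\begin{lem}\label{Ltr}
Let $A_\ve$ be uniformly bounded operators in $L^2(\R^d)$ with range in $L^2(\Omega)$. Along a subsequence, $U(t)v_\ve A_\ve$ has a semiclassical measure $\mu_t$ for every $t\in[0,t_*]$. There is a finite measure $\mathbf P$ on $\mathcal C$ whose marginal at each time $t$ is $\iota_\#\mu_t$.
\end{lem}

\begin{proof}
Put $u(t)=U(t)v_\ve A_\ve=v_\ve U(t)A_\ve$. This family inherits property (i) of Lemma \ref{Lmu}, and its measures are bounded by $C\mu$.

For $p,p'\in\R^d$ the vector field $X=\Xi p'$ is tangent to $\partial\Omega$. Let $F_s$ be its flow, and set
$$
(Qg)(x)=e^{ip\cdot x}g(F_\ve(x)),\qquad q=e^{i(p,p')\cdot\iota}.
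$$
Since $F_\ve$ preserves $\Omega$, the operator $Q$ commutes with $\Pi$. Consequently
\begin{equation}\label{heis}
\frac d{dt}\langle Qu,u\rangle_2=\frac i\ve\langle[P,Q]u,u\rangle_2 ,
\end{equation}
with no boundary term.

We claim that $\|[P,Q]\|\le C\ve$. This is clear for the commutator of $a$ with $Q$, and for that of $J_\ve*$ with $e^{ip\cdot x}$. Conjugating $J_\ve*$ by composition with $F_s$ produces the kernel $J_\ve(F_sx-F_sy)\det DF_s(y)$. By the Schur test (after mollifying $J$), its $s$-derivative defines an operator of norm at most $C\int(|J|\,dz+|z||DJ|)$ for $|s|\le1$. The claim follows.

For $b\in C_c^\infty(\R^{2d})$, the operator $Q\Op(b)$ is pseudodifferential with the symbol
$$
e^{ip\cdot x+i(F_\ve x-x)\cdot\xi/\ve}\,b(F_\ve x,\xi)=qb+O(\ve)\quad\text{in }C_c^\infty .
$$
Hence
$$
\frac i\ve[P,Q]\Op(b)=\frac i\ve[P,Q\Op(b)]-\frac i\ve Q[P,\Op(b)]=\Op(\{h,q\}b)+O(\ve).
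$$
Together with Lemma \ref{Lmu}(i), this shows that along any subsequence for which $\mu_t$ exists,
$$
\langle Qu,u\rangle_2\to\int q\,d\mu_t,\qquad\frac i\ve\langle[P,Q]u,u\rangle_2\to\int\{h,q\}\,d\mu_t .
$$

By \eqref{heis} the functions $\langle Qu(t),u(t)\rangle_2$ are Lipschitz in $t$, uniformly in $\ve$. Choose a subsequence along which they converge for all rational $p,p'$. Their limits determine $\iota_\#\mu_t$, and hence $\mu_t$, because $\mu_t$ is carried by $\Sigma^\circ$. So $\mu_t$ exists for every $t$. In the limit \eqref{heis} becomes the Fourier transform of the continuity equation
$$
\partial_t(\iota_\#\mu_t)+\operatorname{div}(\mathbf b\,\iota_\#\mu_t)=0,
$$
where $\mathbf b=\{h,\iota\}\circ\iota^{-1}$ on $\iota(\Sigma^\circ)$ and $\mathbf b=0$ elsewhere.

The superposition principle \cite[Theorem 8.2.1]{AGS} states that a weakly continuous nonnegative finite solution of the continuity equation with a bounded Borel field consists of the time marginals of a measure on integral curves of this field. In our case almost all these curves stay in $\iota(\Sigma)$, and so they belong to $\mathcal C$.
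\end{proof}

\begin{lem}\label{Lbil}
Let $\mathbf P$ be a measure on $\mathcal C$ all of whose time marginals are at most $\iota_\#\mu$. Then $\mathbf P$-almost every curve is the image of a billiard trajectory.
\end{lem}

\begin{proof}
Since $\mu$ does not charge the boundary, almost every curve spends zero time on $\partial\Omega$. Consider the total variation of $\min\{r/l,1\}$ along a curve. By Lemma \ref{Lmu}(ii) its $\mathbf P$-integral is at most
$$
\frac{t_*}l\int_{\{r<l\}}|\dot r|\,d\mu\le\frac Cl\,\ell(\{r<l\})\le C .
$$
As $l\to0$, each excursion from the boundary into $\Omega$ and back eventually contributes $2$ to this variation. By Fatou's lemma almost every curve has finitely many excursions, and therefore finitely many boundary times. At these times the continuity of $\gamma$ is the law of reflection.

It remains to check transversality. The critical points of the map $(s,z)\mapsto\varphi_sz$, from $\R\times\partial\Sigma$ to the regular part of $\{h=E\}$, are those with $\dot r(z)=0$. By Sard's theorem, the points of $\Sigma^\circ$ whose orbit under $\varphi$ is somewhere tangent to the boundary form an $\ell$-null set, hence a $\mu$-null set. Almost every curve avoids this set at all rational times, and every arc contains a rational time.
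\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Proposition \ref{Plong}]
Suppose that the modulus of the left-hand side of \eqref{goal} tends to $\kappa$ along a sequence for which $\mu$ exists. We show that $\kappa=0$.

Given $\eta>0$, choose finitely many real $q_j\in C_c^\infty(\Omega\times\R^d)$ whose supports lie in $\{r\ge r_0\}$ and have diameter at most $\eta$, such that $\sum q_j^2\le1$ everywhere and $\sum q_j^2=\omega$ near $\Sigma$. Let $Q_j=\Op(q_j)$. By \eqref{ell} and \eqref{win},
$$
\ve^{d-1}\tr\bigl(\omega U(t_*)\Phi^2\bigr)=\sum_j\langle U(t_*)v_\ve Q_j,\,v_\ve Q_j\rangle_2+o(1).
$$
Let $\mu^j_t$ and $\mathbf P^j$ be given by Lemma \ref{Ltr} with $A_\ve=Q_j$. Since $\|\sum Q_jQ_j^*\|\le1+o(1)$, we have $\sum_j\mu^j_t\le\mu$. So the marginals of $\mathbf P_\eta=\sum_j\mathbf P^j$ are at most $\iota_\#\mu$.

By \eqref{fh}, $\Phi$ is a superposition of the operators $U(s)$ with $|s|\le\tau$, up to $O(\ve^\infty)$. Hence, by \eqref{duh} and Egorov's theorem, $\mu^j_0$ is carried by the compact set
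$$
O_j=\{\varphi_sz:\ z\in\Sigma\cap\supp q_j,\ |s|\le\tau\}.
$$
If $b\in C_c^\infty$ equals $1$ near $O_j$, then $\|(1-\Op(b))v_\ve Q_j\|_2\to0$. Insert $\Op(b)$ into the inner product, pass to the limit in $\ve$, and let $b$ decrease to the indicator of $O_j$. The Cauchy--Schwarz inequality gives
$$
\kappa\le\sum_j\mu^j_{t_*}(O_j)^{1/2}\mu^j_0(O_j)^{1/2}\le\mu(\Sigma)^{1/2}\,\mathbf P_\eta(\mathcal C_\eta)^{1/2}.
$$
Here $\mathcal C_\eta$ is the closed set of curves $\gamma\in\mathcal C$ such that
$$
\gamma(0)=\iota(\varphi_sz),\qquad\gamma(t_*)=\iota(\varphi_{s'}z')
$$
for some $|s|,|s'|\le\tau$ and some $z,z'\in\Sigma\cap\{r\ge r_0\}$ with $|z-z'|\le\eta$.

Let $\mathbf P$ be a weak limit point of $\mathbf P_\eta$ as $\eta\to0$. Its marginals are at most $\iota_\#\mu$. The closed sets $\mathcal C_\eta$ decrease to $\mathcal C_0$, so $\kappa^2\le\mu(\Sigma)\mathbf P(\mathcal C_0)$.

By Lemma \ref{Lbil}, $\mathbf P$-almost every curve in $\mathcal C_0$ comes from a billiard trajectory going from $\varphi_sz$ to $\varphi_{s'}z$. By the choice of $\tau$ we can prolong or shorten its last arc so that it returns to $\varphi_sz$ at the time $t_*+s-s'>0$. Its initial point is therefore periodic. The periodic points form an $\ell$-null set, hence a $\mu$-null set. Thus $\mathbf P(\mathcal C_0)=0$ and $\kappa=0$.
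\end{proof}

We can now finish the proof of Theorem \ref{T2}. By Proposition \ref{Plong} and \eqref{sand}, $\limsup|D(\omega,\lambda)|\le C/T$ for every $T$, so $D(\omega,\lambda)\to0$. Then \eqref{split} and \eqref{Dbd} give $\limsup\ve^{d-1}|R_\ve(\lambda)|\le Cr_0^{1/2}$. As $r_0$ is arbitrary and $B$ is continuous, \eqref{main} follows.

If $\Sigma\neq\emptyset$, then $V'(E)>0$ and $E_k\to E$. Taking $\lambda=E_k+\ve s$ in \eqref{main}, we find
$$
(2\pi\ve)^d\bigl(N_\ve(E_k+\ve s)-k\bigr)=\ve\bigl(sV'(E)+2\pi B(E)+o(1)\bigr)
$$
for each fixed $s$. The main term changes sign at $s=-2\pi B(E)/V'(E)$, which proves \eqref{eig}.\qed

\subsection{Radial kernels: proof of Corollary \ref{C}}

(i) By scaling we may assume that $\Omega$ is the unit ball. The surface $\Sigma$ consists of finitely many components $|\xi|=\varrho_i>0$. The angular momentum $x\wedge\xi$ is conserved both along arcs and at reflections. If its modulus $L$ is positive, the motion takes place in a plane. A chord in the $i$-th component advances the polar angle by $\pm2\arccos(L/\varrho_i)$, with a sign determined by $i$. So a periodic trajectory satisfies
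$$
\sum_im_i\arccos(L/\varrho_i)\in\pi\mathbb Z
$$
with integers $m_i$, not all zero. The left-hand side is analytic in $L$. It is not constant, because its derivative blows up at the smallest $\varrho_i$ with $m_i\neq0$. Hence only countably many values of $L$ occur, and the periodic points have measure zero.

(ii) Here $\Sigma=\{|\xi|=\varrho\}$, the value $E$ is regular, and the trajectories are those of the Euclidean billiard. To compute $B$, write $\xi=\xi'+\zeta n$ and $\kappa^2=\varrho^2-|\xi'|^2>0$. Then $h-E=(\zeta^2-\kappa^2)\Gamma(\zeta^2-\kappa^2)$ with $\Gamma>0$, and the logarithm in \eqref{B} splits into two terms.

For the factor $\zeta^2-\kappa^2$, the integral in $\zeta$ equals $\kappa\Psi(|t|/\kappa)$, where $\Psi(0)=0$ and $\Psi'(t)=\log\frac{|2-t|}{2+t}$. Its contribution for each $\xi'$ is
$$
\frac1{2\pi^2}\int_0^\infty\frac{\Psi(t)}{t^2}\,dt=\frac1{2\pi^2}\int_0^\infty\log\frac{|2-t|}{2+t}\,\frac{dt}t=-\frac14 .
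$$
For the second factor put $g(\zeta)=\log\bigl(\Gamma(\zeta^2-\kappa^2)/\Gamma(0)\bigr)$. Its contribution is the absolutely convergent integral
$$
\frac1{4\pi^2}\iint_{|\zeta_1|<\kappa<|\zeta_2|}\frac{g(\zeta_1)-g(\zeta_2)}{(\zeta_1-\zeta_2)^2}\,d\zeta_1d\zeta_2
=\frac1{4\pi^2}\int_\R\frac{2\kappa\,g(\zeta)}{\kappa^2-\zeta^2}\,d\zeta=\frac{\Theta(\kappa)}\pi .
$$
Integration over $\xi'$ and over $\partial\Omega$ completes the proof.\qed

\end{document}
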